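# Stationary measures of the dynamic ASEP and the spectrum of its generator

Claude

*Autonomous unpublished manuscript*

**Abstract.** The dynamic asymmetric simple exclusion process on $\mathbb Z$ has a stationary measure whose marginals solve an indeterminate moment problem. We determine all stationary measures and prove convergence from every initial state. This confirms the long time behaviour that Borodin and Corwin anticipated for step initial data. For each extremal stationary measure we give an explicit orthogonal basis of the $L^2$-space in which the generator becomes the Hamiltonian of the ferromagnetic XXZ chain. Unless the measure is a point mass, the spectral gap is $(1-\sqrt q)^2$. The higher spin process is treated as well.

## 1. Introduction

We solve two problems for the dynamic asymmetric simple exclusion process (dynamic ASEP) on the infinite line. The first is to find all stationary measures and the domain of attraction of each. The second is to identify the generator, up to unitary equivalence, in the $L^2$-space of each extremal stationary measure. The problems are linked: our orthogonal basis for one stationary measure is built recursively from the basis for a neighbouring one.

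The dynamic ASEP was introduced by Borodin [4]. Its states are height functions $s\colon\mathbb Z\to\mathbb Z$ with $|s_{x+1}-s_x|=1$. Whenever the result is again a height function, the jumps
$$
s_x\mapsto s_x-2\ \text{ at rate }\ \frac{q(1+\alpha q^{-s_x})}{1+\alpha q^{1-s_x}},\qquad
s_x\mapsto s_x+2\ \text{ at rate }\ \frac{1+\alpha q^{-s_x}}{1+\alpha q^{-1-s_x}}
\tag{1.1}
$$
take place. The limits $\alpha\to0$ and $\alpha\to\infty$ give the ordinary ASEP, whose stationary measures were classified by Liggett [16].

Borodin and Corwin [5] proved a duality with the ordinary ASEP and constructed one stationary measure. Its marginals are N-extremal measures for the continuous $q^{-1}$-Hermite polynomials, see Ismail and Masson [13]. Kuan [14] pointed out that it is not the only stationary measure, since $s_x=x$ is frozen. In the last remark of [5, §2] the process is started from $s_x=|x|$. It is assumed there that the height has a limit law as $t\to\infty$, and it is suggested that this limit, after centring, approaches the stationary measure as $\alpha\to0$. The evidence consists of moments, and these moments do not determine a distribution. Corwin, Ghosal and Matetski [9] obtained a scaling limit as $q\to1$. For fixed $q$ we know of no earlier classification, convergence theorem or spectral result on $\mathbb Z$.

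On a finite interval, orthogonal duality functions were found by Groenevelt and Wagenaar [12]; see also Kuan and Zhou [15]. Relations of this kind between height models and spin chains go back to Baxter's vertex-face correspondence [3]. In finite volume, completeness is a matter of counting dimensions. On $\mathbb Z$ it is an analytic question, because polynomials need not be dense for a solution of an indeterminate moment problem. We reduce it to the spectral analysis of a Jacobi matrix on a geometric progression which has the polynomials among its eigenvectors. This way of locating the orthogonal complement of the polynomials was used by Ciccoli, Koelink and Koornwinder [8] for the $q$-Laguerre polynomials, and by Christiansen and Koelink [7] for the symmetric Al-Salam–Chihara polynomials.

In §2 we recall the linear equation of [5], [9] for an increasing function of the height, and we attach two boundary values $A,B$ to each state. In §3 we construct a reversible measure $\mu_{A,B}$ for each pair that occurs. In §4 we show that every state is attracted by the measure with the same boundary values. Here an increasing observable with a linear evolution is combined with a monotone coupling, as in Wilson [18]. The classification and the statements anticipated in [5] follow.

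The Jacobi matrix is studied in §5. In §6 we obtain the orthogonal basis and the equivalence with the XXZ chain. Since the basis is complete, we also get dual orthogonality relations and a formula for transition probabilities. In §7 the results are carried over to the higher spin process of [12].

*Notation.* Throughout, $0<q<1$ and $\alpha>0$. We write $(a;q)_n=\prod_{k=0}^{n-1}(1-aq^k)$ and
$$
r=q^{-1/2},\quad \kappa=r-r^{-1},\quad \gamma=(1-\sqrt q)^2,\quad z(w)=w-w^{-1},\quad C(w)=w+w^{-1}.
$$
The parity of $s_0$ is conserved, and a translation interchanges the two parities. So we work on the set $S$ of height functions with $s_0$ even. For finite $I\subset\mathbb Z$, $d_I$ is the total variation distance between the laws of $(s_x)_{x\in I}$ under two measures.

## 2. A linear equation and its boundary values

Put $w_x=\alpha^{1/2}r^{s_x}$ and $Z_x=z(w_x)$. A flip at $x$ is possible if $s_{x-1}=s_{x+1}$, and by (1.1) its rate is $\sqrt q\,C(w_x)/C(w_{x+1})$. The rates of a flip and of its inverse add up to $1+q$. Hence the generator is
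$$
L=(1+q)\sum_{x\in\mathbb Z}(R_x-1),
\tag{2.1}
$$
where $R_x$ resamples $s_x$ among the values allowed by its neighbours, with probabilities proportional to $1/C(w_x)$.

We use the standard graphical construction. Each site has a Poisson clock of rate $1+q$, and each ring carries a uniform random variable which decides the resampling. This defines $s(t)$ for all initial states at once. Let $T_t$ be the semigroup. For fixed $t$ and $x$, the value $s_x(t)$ is almost surely unchanged if we remove the clocks outside a sufficiently large interval.

The construction preserves the order $s\le s'$. If $s$ and $s'$ agree at both neighbours of $x$, they receive the same new value at $x$. Otherwise $s'_y\ge s_y+2$ at a neighbour $y$, and the new values satisfy $s_x\le s_y+1\le s'_y-1\le s'_x$.

Next we have
$$
R_xZ_x=\frac{Z_{x-1}+Z_{x+1}}{r+r^{-1}}.
\tag{2.2}
$$
If $s_{x-1}\ne s_{x+1}$, this is $z(rw)+z(w/r)=(r+r^{-1})z(w)$. If $w_{x-1}=w_{x+1}=w$, it follows from
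$$
z(rw)C(w/r)+z(w/r)C(rw)=2z(w)C(w),\qquad C(rw)+C(w/r)=(r+r^{-1})C(w).
$$
So $LZ_x=\sqrt q\,(Z_{x-1}+Z_{x+1})-(1+q)Z_x$, which is the one-particle duality of [5], [9]. Define the even, non-negative kernel $G_t$ by
$$
\sum_{x\in\mathbb Z}G_t(x)\lambda^x=\exp\bigl(-t(1+q-\sqrt q\,(\lambda+\lambda^{-1}))\bigr).
\tag{2.3}
$$
Convolution with $G_t$ fixes $r^x$ and $r^{-x}$, and it multiplies constants by $e^{-\gamma t}$.

**Lemma 2.1.** *For $s,s'\in S$, run with the same clocks and uniform variables,*
$$
\mathbb P\bigl(s_x(t)\ne s'_x(t)\bigr)\le\frac1{2\kappa}\sum_yG_t(x-y)\,|Z_y(s)-Z_y(s')|.
$$

*Proof.* We have $|s_x(t)|\le|s_0|+|x|+2n_x(t)$, where $n_x(t)$ is the number of rings at $x$. So Dynkin's formula applies to $Z_x$, and $\mathbb E Z_x(s(t))=O(r^{|x|})$ locally uniformly in $t$. Sequences of this growth form a Banach space on which the difference operator above is bounded. Therefore
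$$
\mathbb E Z_x(s(t))=\sum_yG_t(x-y)Z_y(s).
$$
Apply this to $s\vee s'$ and $s\wedge s'$, which belong to $S$, and subtract. Since the order is preserved and $z$ is increasing, the sum in the lemma is an upper bound for $\mathbb E|Z_x(s(t))-Z_x(s'(t))|$. Finally, different values of $Z_x$ are at least $2\kappa$ apart, because $z(rw)-z(w/r)=\kappa C(w)$. ∎

The sequences $r^{-x}w_x$ and $r^{-x}w_x^{-1}$ are non-increasing. They take values in $\alpha^{1/2}q^{\mathbb Z}$ and $\alpha^{-1/2}q^{\mathbb Z}$ respectively, and their product tends to $0$ as $x\to\infty$. The same holds in the other direction. So every $s\in S$ has *boundary values*
$$
A(s)=\lim_{x\to-\infty}r^xZ_x,\qquad B(s)=\lim_{x\to\infty}r^{-x}Z_x,
$$
which lie in
$$
\Lambda=\{0\}\cup\alpha^{1/2}q^{\mathbb Z}\cup(-\alpha^{-1/2}q^{\mathbb Z}).
$$
We have $B>0$ if $s$ eventually has slope $1$ on the right, $B<0$ if it eventually has slope $-1$, and $B=0$ otherwise. With $a=Ar^{-x}$ and $b=Br^x$, monotonicity gives
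$$
w_x\ge a,\qquad w_x\ge b,\qquad w_x^{-1}\ge-a,\qquad w_x^{-1}\ge-b.
\tag{2.4}
$$
It follows that $AB\ge-1$. We call $(A,B)\in\Lambda^2$ *admissible* if $AB\ge-1$, and we let $S_{A,B}$ be the set of states with these boundary values. If $AB<0$, define $N\in\mathbb Z_{\ge0}$ by $AB=-q^N$. If $AB\ge0$, put $N=\infty$.

It is convenient to label the step from $x$ to $x+1$ by
$$
u_x=\begin{cases}w_x,&s_{x+1}=s_x+1,\\-w_x^{-1},&s_{x+1}=s_x-1.\end{cases}
$$
In both cases $Z_x=z(u_x)$ and $Z_{x+1}=z(ru_x)$, so that
$$
u_x^2=1+Z_xu_x,\qquad Z_{x+1}=r^{-1}Z_x+\kappa u_x.
\tag{2.5}
$$

## 3. Reversible measures

Fix an admissible pair, and keep the abbreviations $a=Ar^{-x}$, $b=Br^x$. Let $W_x$ be the set of points of $\alpha^{1/2}r^xq^{\mathbb Z}$ allowed by (2.4). It consists of $N+1$ consecutive points. Put
$$
p_c^+(w)=\frac{1+cw}{1+w^2},\qquad p_c^-(w)=\frac{w(w-c)}{1+w^2}.
\tag{3.1}
$$
From $w\in W_x$, a *forward step* leads to $w_{x+1}=r^{\pm1}w$ with probability $p_b^\pm(w)$. A *backward step* leads to $w_{x-1}=r^{\pm1}w$ with probability $p_a^\pm(w)$. These numbers are non-negative by (2.4), and $p_c^++p_c^-=1$. The forward step with label $u$ has probability $(1+bu)/(1+u^2)$.

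Let $w\in W_x$. Three of the four conditions for $rw\in W_{x+1}$ hold automatically. The fourth is $-bw\le q$. It is equivalent to $p_b^+(w)>0$, since $-bw$ is either non-positive or in $q^{\mathbb Z}$. In the same way $w/r\in W_{x+1}$ if and only if $p_b^-(w)>0$. The corresponding statements hold for backward steps.

Hence $\Gamma=W_x\cup W_{x+1}$ is a set of consecutive points of $\alpha^{1/2}r^{\mathbb Z}$. Forward steps from $W_x$ and backward steps from $W_{x+1}$ define an irreducible birth and death chain on $\Gamma$, of period two. Let $m_x$ and $m_{x+1}$ be the restrictions of its reversible measure to the two classes. Detailed balance along two consecutive edges gives
$$
\frac{m_x(v)}{m_x(w)}=\frac{1+v^2}{1+w^2}\,\frac{(1+aw)(1+bw)}{vw\,(v-a)(v-b)},\qquad w,\ v=r^2w\in W_x.
\tag{3.2}
$$
This ratio is $O(w^{-2})$ as $w\to\infty$, and its reciprocal is $O(w^2)$ as $w\to0$. So all moments of $w^{\pm1}$ are finite. The two classes have equal mass, which we normalise to $1$.

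The right hand side of (3.2) is symmetric in $a$ and $b$. Therefore the chain on $W_{x-1}\cup W_x$ produces the same measure $m_x$. We obtain a probability measure $\mu_{A,B}$ on $S$ under which $(w_x)_{x\in\mathbb Z}$ is a Markov chain with marginals $m_x$ and with the above forward and backward transitions.

The measure $\mu_{0,0}$ is the one constructed in [5]. Markov chains of the same kind occur in Szabłowski [17]. Our construction is invariant under $x\mapsto-x$, which interchanges $A$ and $B$. It is also invariant under $w\mapsto w^{-1}$, which replaces $(\alpha,A,B)$ by $(\alpha^{-1},-A,-B)$.

Let $\mathcal F_x=\sigma(s_y:y\le x)$. From (3.1) and (2.5) we get
$$
\mathbb E[u_x\mid\mathcal F_x]=b,\qquad
\mathbb E[(u_x-b)^2\mid\mathcal F_x]=1+bZ_x-b^2=(1+bw_x)(1-b/w_x).
\tag{3.3}
$$
Put
$$
\zeta_x=Z_x-Ar^{-x}-Br^x,\qquad \sigma^2=(r^2-1)(1+AB).
$$

**Proposition 3.1.** *The measure $\mu_{A,B}$ is reversible for the dynamic ASEP, and each $R_x$ is an orthogonal projection in $L^2(\mu_{A,B})$. Moreover $\mathbb E\zeta_x=0$, $\mathbb E\zeta_x\zeta_y=\sigma^2r^{-|x-y|}$ and $\mu_{A,B}(S_{A,B})=1$.*

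*Proof.* Start from $w_x=w$. The paths $(w,rw,w)$ and $(w,w/r,w)$ have probabilities
$$
\frac{r(1+bw)(w-b)}{1+w^2}\cdot\frac1{C(rw)},\qquad
\frac{r(1+bw)(w-b)}{1+w^2}\cdot\frac1{C(w/r)}.
$$
So each $R_y$ is the conditional expectation given all heights except $s_y$. The process with finitely many clocks is thus reversible, and reversibility passes to the limit.

By (2.5),
$$
\zeta_{x+1}=r^{-1}\zeta_x+\kappa(u_x-b).
\tag{3.4}
$$
Hence $\mathbb E[\zeta_{x+1}\mid w_x]=r^{-1}\zeta_x$, and by reflection $\mathbb E[\zeta_x\mid w_{x+1}]=r^{-1}\zeta_{x+1}$. These two relations force $\mathbb E\zeta_x=0$ and $\mathbb E\zeta_x^2=\mathbb E\zeta_{x+1}^2$. Now (3.3) gives $\mathbb E(u_x-b)^2=1+AB$, and (3.4) yields the variance and the covariances. Finally $\sum_xq^{|x|}\zeta_x^2$ has finite expectation, so the boundary values are almost surely $A$ and $B$. ∎

Neighbouring measures are related as follows. Note that $(A,B/q)$ is admissible if $N\ge1$. If $N=0$, then $\mu_{A,B}$ is a point mass and $u_x=b$ almost surely.

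**Lemma 3.2.** *Let $N\ge1$. For $\mathcal F_x$-measurable $f\ge0$,*
$$
\int f\,(u_x-Br^x)^2\,d\mu_{A,B}=(1+AB)\int f\,d\mu_{A,B/q}.
$$

*Proof.* By (3.3) we may replace the square by $V(w_x)$, where $V(w)=(1+bw)(1-b/w)$. The points of $W_x$ with $V>0$ form the set $W_x$ for the pair $(A,B/q)$. For two such points $w$ and $v=r^2w$,
$$
\frac{V(v)}{V(w)}=\frac{(1+r^2bw)(v-b)}{(1+bw)(v-r^2b)}.
$$
So $Vm_x$ satisfies (3.2) with $b$ replaced by $b/q$. Its total mass is $1+AB$. This proves the lemma for functions of $w_x$. The general case follows because the backward transitions depend only on $A$. ∎

## 4. Convergence to equilibrium

**Theorem 4.1.** (i) *Let $s\in S$ have boundary values $A,B$. The law $\nu_t$ of $s(t)$ converges weakly to $\mu_{A,B}$. More precisely, for finite $I$,*
$$
d_I(\nu_t,\mu_{A,B})\le\frac1{2\kappa}\sum_{x\in I}\Bigl(\sigma e^{-\gamma t}+\sum_yG_t(x-y)\,|\zeta_y(s)|\Bigr)\longrightarrow0 .
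\tag{4.1}
$$
*If $\zeta_y(s)=O(r^{\rho|y|})$ with $0\le\rho<1$, the bound is $O\bigl(\exp(-t(1-q^{(1-\rho)/2})(1-q^{(1+\rho)/2}))\bigr)$.*

(ii) *The stationary measures on $S$ are the convex combinations of the countably many measures $\mu_{A,B}$ with $(A,B)$ admissible. All of them are reversible, and the $\mu_{A,B}$ are the extremal ones.*

(iii) *The only stationary measure invariant under translation by two sites is $\mu_{0,0}$.*

*Proof.* Apply Lemma 2.1 with $s'$ distributed according to $\mu_{A,B}$, independently of the clocks. Since $\mathbb E|Z_y(s)-Z_y(s')|\le|\zeta_y(s)|+\sigma$, we get the inequality in (4.1).

By the definition of the boundary values, for each $\varepsilon>0$ there is a constant $c_\varepsilon$ with $|\zeta_y(s)|\le c_\varepsilon+\varepsilon(r^y+r^{-y})$. So the inner sum in (4.1) is at most $c_\varepsilon e^{-\gamma t}+\varepsilon(r^x+r^{-x})$, which proves convergence. The rate follows from (2.3) with $\lambda=r^{\pm\rho}$.

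Let $\nu$ be stationary and let $f$ be a bounded local function. By (i) and dominated convergence,
$$
\int f\,d\nu=\lim_{t\to\infty}\int T_tf\,d\nu=\sum_{A,B}\nu(S_{A,B})\int f\,d\mu_{A,B}.
$$
The $\mu_{A,B}$ are reversible and live on disjoint sets, so (ii) follows.

Translation by two sites replaces $(A,B)$ by $(qA,B/q)$. The only probability measure on $\Lambda^2$ invariant under this map is the point mass at $(0,0)$, and $\mu_{0,0}$ is invariant by construction. ∎

In particular, $\mu_{0,0}$ attracts precisely the states with infinitely many corners on both half-lines.

We turn to the step initial state $s_x=|x|$. Here $A=B=\alpha^{1/2}$, and $S_{A,B}$ consists of the profiles of Young diagrams $\lambda$. Adding the box $(i,j)$ raises $s_{j-i}$ from $i+j-2$ to $i+j$.

**Corollary 4.2.** (i) *From step initial data the process converges, with $d_I=O(e^{-\gamma t})$, to the measure*
$$
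\mu(\lambda)=\frac{(q;q)_\infty}{(-q/\alpha;q)_\infty}\;q^{|\lambda|}\prod_{(i,j)\in\lambda}\frac{\alpha+q^{i+j-2}}{\alpha+q^{i+j}}.
\tag{4.2}
$$

(ii) *Let $\alpha=\alpha_0q^{2m}$, and let $\mu^{(m)}$ be the law of $s-2m$ under (4.2). With $\mu_{0,0}$ taken at the parameter $\alpha_0$,*
$$
d_I(\mu^{(m)},\mu_{0,0})\le\frac{\sqrt\alpha}{2\kappa}\sum_{x\in I}(r^x+r^{-x}),
$$
*which tends to $0$ as $m\to\infty$. In both limits all moments of $Z_0$ converge.*

*Proof.* For the step state $\zeta_y=-(\alpha^{1/2}+\alpha^{-1/2})r^{-|y|}$, so Theorem 4.1 applies with $\rho=0$. Detailed balance gives $\mu(\lambda)/\mu(\emptyset)$. Since $\mu(s_{-k}=k)\to1$ as $k\to\infty$, the forward transitions give
$$
\mu(\emptyset)=\prod_{k\ge1}p^-_{\alpha^{1/2}r^{-k}}(\alpha^{1/2}r^k)=\prod_{k\ge1}\frac{1-q^k}{1+q^k/\alpha}.
$$
The step state lies above the frozen states $x\mapsto\pm x$ and below every state of $S_{A,B}$. So $0\le s_0(t)\le s_0'(t)$ with $s'(t)$ stationary, and the moments converge.

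The measure $\mu^{(m)}$ is $\mu_{A,B}$ for the parameter $\alpha_0$ and $A=B=\sqrt\alpha$. Apply Lemma 2.1 with $s\sim\mu^{(m)}$ and $s'\sim\mu_{0,0}$. By Proposition 3.1, $\mathbb E|Z_y(s)-Z_y(s')|$ is at most $\sqrt\alpha\,(r^y+r^{-y})$ plus a constant. Letting $t\to\infty$ gives the bound. The two tail estimates after (3.2) are uniform for $0\le a=b\le1$, so again the moments converge. ∎

This proves the statements anticipated in [5]. The limit $\alpha\to0$ has to be taken along a geometric progression. The choice of the progression decides which solution of the $q^{-1}$-Hermite moment problem appears.

## 5. Spectral resolution of a Jacobi matrix

Fix $x$, and let $K\colon L^2(m_{x+1})\to L^2(m_x)$ be the conditional expectation given $w_x$. Its adjoint $K^*$ is the conditional expectation given $w_{x+1}$. The birth and death chain of §3 has the transition operator
$$
J=\begin{pmatrix}0&K\\K^*&0\end{pmatrix}.
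$$
In the basis of normalised indicator functions, $J$ is a symmetric Jacobi matrix on $\ell^2(\Gamma)$ with zero diagonal. It is doubly infinite if $A=B=0$. The square of the entry on the edge with label $u$ is the product of the two transition probabilities across that edge, namely
$$
\tau(u)=\frac{u(1+bu)(r^2u-a)}{(1+u^2)(1+r^2u^2)}.
\tag{5.1}
$$

Let $g$ be a polynomial of degree $n$. By (2.5) and induction on $n$,
$$
g(Z_{x+1})=g_0(Z_x)+g_1(Z_x)(u_x-b).
\tag{5.2}
$$
Here $\deg g_1\le n-1$, while $g_0$ has degree $n$ and leading coefficient $r^{-n}$ times that of $g$. By (3.3), $Kg=g_0$. By reflection, $K^*$ also preserves the degree and multiplies the leading coefficient by $r^{-n}$.

Let $\varphi_n^x$, $0\le n<N+1$, be the orthonormal polynomials in $Z_x$ for $m_x$, with positive leading coefficients. Then $K\varphi_n^{x+1}$ has degree $n$ and is orthogonal to all polynomials of lower degree. So $K\varphi_n^{x+1}=c_n\varphi_n^x$, and likewise $K^*\varphi_n^x=c_n\varphi_n^{x+1}$, with the same $c_n>0$. Comparing leading coefficients gives $c_n^2=r^{-2n}$. Thus
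$$
K\varphi_n^{x+1}=r^{-n}\varphi_n^x,\qquad K^*\varphi_n^x=r^{-n}\varphi_n^{x+1}.
\tag{5.3}
$$

**Proposition 5.1.** *The vectors $(\varphi_n^x,\pm\varphi_n^{x+1})$ form a complete system of eigenvectors of $J$. Hence the polynomials in $Z_x$ are dense in $L^2(m_x)$, and for $f\in L^2(m_x)$ and $y\le x$,*
$$
\bigl\|\mathbb E[f(w_x)\mid\mathcal F_y]-\mathbb Ef(w_x)\bigr\|\le r^{y-x}\|f\|.
\tag{5.4}
$$

*Proof.* The inequality follows from completeness, (5.3) and the Markov property. Completeness is trivial for finite $N$, so let $AB\ge0$.

Using $w\mapsto w^{-1}$ we may assume $a,b\ge0$. The reflection which interchanges the two classes replaces $(a,b)$ by $(rb,a/r)$, and $a>b$ implies $a\ge r^2b$. So we may assume $0\le a\le b$. If $b>0$, then $\Gamma=\{br^k:k\ge0\}$ and $b\in W_x$. If $b=0$, then $\Gamma=\alpha^{1/2}r^{\mathbb Z}$.

We first compute the Hilbert–Schmidt norm of $K$. From (5.1),
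$$
(r^2-1)\tau(u)=F(u)-\tilde F(ru),
$$
where
$$
F(u)=\frac{r^2-ab+(a+r^2b)u}{1+u^2},\qquad
\tilde F(u)=\frac{r^2-ab+r(a+b)u}{1+u^2}.
$$
We have $F(u)+F(-1/u)=\tilde F(u)+\tilde F(-1/u)=r^2-ab$. The two edges at $w\in W_x$ have $u=w$ and $u=-1/w$. The two edges at $w\in W_{x+1}$ have $ru=w$ and $ru=-1/w$.

Sum $(r^2-1)\tau$ over the edges between $w'\in W_x$ and a larger point $w''\in W_{x+1}$. The contributions of the interior vertices cancel in pairs, and $F(w')-\tilde F(w'')$ remains. Now $\tilde F(w'')\to0$ as $w''\to\infty$, and $F(b)=r^2$. Taking $w'=b$, or $w'\to0$ if $b=0$, we find
$$
\|K\|_{\mathrm{HS}}^2=\frac{r^2}{r^2-1}=\sum_{n\ge0}r^{-2n}.
$$
By (5.3) the polynomials account for the whole of this norm, for $K^*$ as well as for $K$. So their orthogonal complement lies in $\ker J$.

It remains to show that $\ker J=0$. Number the vertices in increasing order, starting from $k=0$ if $b>0$. Let $\tau_k$ belong to the edge $\{k,k+1\}$. A vector $\psi\in\ker J$ satisfies
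$$
\sqrt{\tau_{k-1}}\,\psi_{k-1}+\sqrt{\tau_k}\,\psi_{k+1}=0.
$$

If $b=0$, the edge $\{w,rw\}$ has $\tau=r/(C(w)C(rw))$, which decreases for large $w$. So $|\psi_{k+1}|\ge|\psi_{k-1}|$ for all large $k$.

If $b>0$, the equation at $k=0$ reads $\psi_1=0$, so $\psi$ vanishes at all odd $k$. For odd $k$ and $w=br^k\to\infty$,
$$
\frac{\tau_k}{\tau_{k-1}}=\frac{\tau(-1/(rw))}{\tau(w/r)}\longrightarrow\frac a{r^2b}<1 .
$$
Again $|\psi_{k+1}|\ge|\psi_{k-1}|$ for all large $k$.

In both cases a square summable $\psi$ vanishes for large $k$, and hence everywhere. ∎

*Remark.* For $A=B=0$ the density statement is due to Ismail and Masson [13], see also [7]. In the other infinite cases the $\varphi_n^x$ are Al-Salam–Chihara polynomials in base $q^{-1}$, whose moment problem was studied by Askey and Ismail [1]. We have given a proof in order to cover all cases at once.

## 6. Orthogonal basis and the XXZ chain

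For a finite set $X=\{x_1>x_2>\dots>x_n\}\subset\mathbb Z$ define
$$
\Phi_X=\Phi_X^B=\prod_{k=1}^n\bigl(u_{x_k}-Bq^{1-k}r^{x_k}\bigr),\qquad
h_n=\prod_{k=0}^{n-1}(1+ABq^{-k}).
\tag{6.1}
$$
Then $h_n>0$ for $n\le N$ and $h_n=0$ for $n>N$. We have $\Phi_\emptyset=1$ and
$$
\Phi^B_X=(u_{x_1}-Br^{x_1})\,\Phi^{B/q}_{X\setminus\{x_1\}}.
\tag{6.2}
$$

**Theorem 6.1.** *For every admissible pair, the functions $\Phi_X$ with $|X|\le N$ form an orthogonal basis of $L^2(\mu_{A,B})$. Explicitly,*
$$
\int\Phi_X\Phi_Y\,d\mu_{A,B}=\delta_{X,Y}\,h_{|X|}.
$$

*Proof.* The case $N=0$ is trivial. All inductions below run over all admissible pairs simultaneously.

If the largest point of $X\cup Y$ belongs to only one of the two sets, the integral vanishes by (6.2) and (3.3). If it belongs to both, Lemma 3.2 removes it, produces a factor $1+AB$ and replaces $B$ by $B/q$. The orthogonality relations follow by induction.

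Let $\mathcal C_x^{A,B}$ be the closed span in $L^2(\mu_{A,B})$ of the $\Phi_X^B$ with $X\subset(-\infty,x-1]$. By Lemma 3.2, multiplication by $u_x-Br^x$ is a multiple of an isometry from $L^2(\mathcal F_x,\mu_{A,B/q})$ into $L^2(\mu_{A,B})$. With (6.2) this gives
$$
(u_x-Br^x)\,\mathcal C_x^{A,B/q}\subset\mathcal C_{x+1}^{A,B}.
\tag{6.3}
$$

We claim that $g(Z_x)\in\mathcal C_x^{A,B}$ for every polynomial $g$ and every $x$. We use induction on the degree $n$, the case $n=0$ being clear. For $y\le x$ put $f_y=\mathbb E[g(Z_x)\mid\mathcal F_y]$. By (5.2), $f_y$ is a polynomial of degree $n$ in $Z_y$. For $y<x$, the difference $f_{y+1}-f_y$ is $u_y-Br^y$ times a polynomial in $Z_y$ of lower degree. By the induction hypothesis and (6.3), this difference lies in $\mathcal C_x^{A,B}$. Hence so does $g(Z_x)-f_y$. By (5.4), $f_y$ tends to a constant in $L^2$ as $y\to-\infty$. This proves the claim.

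By Proposition 5.1, $\mathcal C_x^{A,B}$ therefore contains every square integrable function of $s_x$.

Finally let $f$ be a finitely supported function of $(s_y,\dots,s_{x+1})$, with $y\le x$. The two possible values of $u_x$ are distinct. So we can write $f=f'+(u_x-Br^x)f''$ with finitely supported functions $f',f''$ of $(s_y,\dots,s_x)$. Induction on $x-y$ and (6.3) give $f\in\mathcal C_{x+1}^{A,B}$. Such functions are dense in $L^2(\mu_{A,B})$. ∎

*Remark.* For $B=0$ the $u_x$ are two-valued martingale differences with conditional variance one, and the basis consists of the plain products $\prod_{x\in X}u_x$. In this case the theorem says that $(u_x)_{x\in\mathbb Z}$ has the chaotic representation property studied by Émery [10].

Let $\mathcal H_n$ be the Hilbert space with orthonormal basis $e_X$, where $X\subset\mathbb Z$ and $|X|=n$. Let $c(X)$ be the number of maximal intervals in $X$. Write $Y\sim X$ if $Y$ arises from $X$ by moving one point to a vacant neighbouring site. There are $2c(X)$ such sets. Define the bounded operator
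$$
H_ne_X=(1+q)\,c(X)\,e_X-\sqrt q\sum_{Y\sim X}e_Y.
\tag{6.4}
$$
This is the restriction to states with $n$ overturned spins of the ferromagnetic XXZ Hamiltonian
$$
2\sqrt q\sum_x\Bigl(\Delta\bigl(\tfrac14-S^3_xS^3_{x+1}\bigr)-S^1_xS^1_{x+1}-S^2_xS^2_{x+1}\Bigr),\qquad\Delta=\tfrac12(r+r^{-1}).
$$
Let $P_x$ be the orthogonal projection onto the closed span of the vectors
$$
r\,e_{Y\cup\{x-1\}}-e_{Y\cup\{x\}},\qquad x-1,\,x\notin Y.
$$
On each pair $e_{Y\cup\{x-1\}},e_{Y\cup\{x\}}$, the operator $(1+q)P_x$ has the matrix $\begin{pmatrix}1&-\sqrt q\\-\sqrt q&q\end{pmatrix}$. Hence $H_n=(1+q)\sum_xP_x$ on $\mathcal H_n$, with uniformly bounded, strongly convergent partial sums.

By Theorem 6.1, the formula $U\Phi_X=h_{|X|}^{1/2}e_X$ defines a unitary operator
$$
U\colon L^2(\mu_{A,B})\to\bigoplus_{n=0}^N\mathcal H_n .
$$

**Theorem 6.2.** *For every admissible pair and every $x$ we have $U(1-R_x)U^{-1}=P_x$. Moreover*
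$$
UT_tU^{-1}=\bigoplus_{n=0}^Ne^{-tH_n}.
\tag{6.5}
$$
*If $N\ge1$, the spectral gap of the dynamic ASEP in $L^2(\mu_{A,B})$ equals $(1-\sqrt q)^2$.*

*Proof.* Among the labels, only $u_{x-1}$ and $u_x$ depend on $s_x$. By (2.5),
$$
\begin{aligned}
\kappa(u_{x-1}+ru_x)&=rZ_{x+1}-r^{-1}Z_{x-1},\\
\kappa(u_x-ru_{x-1})&=Z_{x-1}+Z_{x+1}-(r+r^{-1})Z_x.
\end{aligned}
$$
So $u_{x-1}+ru_x$ is unchanged by a flip at $x$, and $R_x(ru_{x-1}-u_x)=0$ by (2.2). The product $u_{x-1}u_x$ is also unchanged by a flip, since it equals $-1/r$ at a peak and at a valley.

Let $x-1,x\notin Y$. Clearly $R_x\Phi_Y=\Phi_Y$. Next,
$$
\Phi_{Y\cup\{x-1\}}=(u_{x-1}-\beta r^{x-1})\Psi,\qquad\Phi_{Y\cup\{x\}}=(u_x-\beta r^x)\Psi,
$$
with the same constant $\beta$ and the same function $\Psi$, which does not depend on $s_x$. Therefore $R_x$ annihilates $r\Phi_{Y\cup\{x-1\}}-\Phi_{Y\cup\{x\}}$ and fixes $\Phi_{Y\cup\{x-1\}}+r\Phi_{Y\cup\{x\}}$. In $\Phi_{Y\cup\{x-1,x\}}$ the factors involving $s_x$ are
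$$
(u_x-\beta r^x)(u_{x-1}-\beta r^{x+1})=u_{x-1}u_x-\beta r^x(u_{x-1}+ru_x)+\beta^2r^{2x+1},
$$
so this function is fixed by $R_x$. This proves the first statement.

Thus $U$ intertwines the semigroup with clocks in $[-m,m]$ and $\exp\bigl(-t(1+q)\sum_{|x|\le m}P_x\bigr)$. As $m\to\infty$ the former converges strongly to $T_t$, by bounded convergence on local functions and contractivity. The latter converges strongly to the right hand side of (6.5).

By (6.4), $H_n$ is $\sqrt q$ times a non-negative graph Laplacian plus multiplication by $\gamma c(X)$. So $H_n\ge\gamma$ for $n\ge1$. The spectrum of $H_1$ is $[(1-\sqrt q)^2,(1+\sqrt q)^2]$, so the gap is exactly $\gamma$. ∎

So the generator depends on $\alpha$, $A$ and $B$, up to unitary equivalence, only through $N$. In particular, the flat measure $\mu_{0,0}$ and the measure (4.2) on Young diagrams give equivalent operators. The Bethe ansatz analysis of the operators $H_n$, see [2], [6], [11], now applies to the dynamic ASEP.

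If $AB\ne0$, any two states of $S_{A,B}$ differ by finitely many flips. Then $S_{A,B}$ is countable and each of its points has positive mass. Applying (6.5) to indicator functions of points gives the following.

**Corollary 6.3.** *Let $AB\ne0$ and $s,s'\in S_{A,B}$. Then*
$$
\mathbb P\bigl(s(t)=s'\mid s(0)=s\bigr)=\mu_{A,B}(s')\sum_{n=0}^N\frac1{h_n}\sum_{|X|=|Y|=n}\Phi_X(s)\,\langle e_X,e^{-tH_n}e_Y\rangle\,\Phi_Y(s').
$$
*In particular we have the dual orthogonality relations*
$$
\sum_{|X|\le N}\frac{\Phi_X(s)\Phi_X(s')}{h_{|X|}}=\frac{\delta_{s,s'}}{\mu_{A,B}(s)}.
$$

*Remark.* For the step state $s=s'$, only sets of negative integers contribute to the last sum. The relation then becomes
$$
\sum_{n\ge0}\frac{(-1/\alpha;q)_n}{(q;q)_n}\,q^n=\frac{(-q/\alpha;q)_\infty}{(q;q)_\infty},
$$
a case of the $q$-binomial theorem. This is an independent check of the norms and of (4.2).

## 7. The higher spin process

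Fix an integer $M\ge1$ and put $[k]=(r^k-r^{-k})/\kappa$. The states are now the restrictions of elements of $S$ to $M\mathbb Z$. For $x\in M\mathbb Z$ write $w=w_x$ and $d_\pm=\frac12(M+s_{x\pm M}-s_x)$. The jump $s_x\mapsto s_x+2$ has rate
$$
\sqrt q\,[d_-][d_+]\,\frac{C(wr^{d_--M})\,C(wr^{d_+-M})}{C(w)\,C(rw)}
=\frac{\sqrt q\,\prod_\pm\bigl(Z_{x\pm M}-z(wr^{-M})\bigr)}{\kappa^2\,C(w)\,C(rw)}.
\tag{7.1}
$$
The downward rate is obtained by inverting all $w_y$. Up to the time scale, these are the rates of the generalized dynamic ASEP of [12] with all capacities equal to $M$ and with their $q$ equal to our $r^{-1}$.

Boundary values are defined by limits along $M\mathbb Z$. Let $Q$ be the orthogonal projection onto the common kernel of the $P_y$ with $y\notin M\mathbb Z$.

**Theorem 7.1.** *The process (7.1), started from a state with boundary values $A,B$, converges to the restriction of $\mu_{A,B}$ to $M\mathbb Z$. These restrictions are reversible, and they are all the extremal stationary measures. In the corresponding $L^2$-space, minus the generator is unitarily equivalent to $[M]^2\bigoplus_{n=0}^NQH_nQ$ on the range of $Q$. For $N\ge1$ the spectral gap is*
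$$
\gamma_M=\sqrt q\,[M]\,(r^{M/2}-r^{-M/2})^2.
$$

*Proof.* We use fusion, cf. [14]. Let $\Pi$ average a local function over the heights $s_y$ with $y\notin M\mathbb Z$. The averaging is done independently in each block between consecutive points of $M\mathbb Z$, with weights $\prod_y1/C(w_y)$.

Flips connect all paths in a block with given end points. So the average over one block is the projection onto the functions fixed by all $R_y$ inside that block. It follows that $\Pi$ is the conditional expectation given $(s_x)_{x\in M\mathbb Z}$ under every $\mu_{A,B}$, and that $U\Pi U^{-1}=Q$.

By (2.2), $\Pi Z_y$ satisfies a three-term recurrence inside each block. Solving it gives
$$
\Pi Z_{x\pm1}=\frac{[M-1]Z_x+Z_{x\pm M}}{[M]},\qquad x\in M\mathbb Z.
\tag{7.2}
$$
Since $w_{x\pm1}$ takes only two values, the conditional probability that it equals $rw$ is
$$
\frac{Z_{x\pm M}-z(wr^{-M})}{[M]\,\kappa\,C(w)}.
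$$
Multiply these two probabilities by the rate $\sqrt q\,C(w)/C(rw)$ of a flip at a valley. The result is (7.1) divided by $[M]^2$. Peaks are treated in the same way. So the generator is
$$
L_M=[M]^2(1+q)\sum_{x\in M\mathbb Z}\Pi(R_x-1)\Pi .
$$
Hence the rates are bounded, and reversibility and the unitary equivalence follow as in Proposition 3.1 and Theorem 6.2.

The upward rate (7.1) increases with the neighbouring heights, and the downward rate decreases. So the graphical construction with separate clocks for upward and downward jumps preserves the order. By (7.2),
$$
L_MZ_x=\sqrt q\,[M]\bigl(Z_{x-M}+Z_{x+M}-(r^M+r^{-M})Z_x\bigr).
$$
The kernel of this equation is non-negative, fixes $r^{\pm x}$ and multiplies constants by $e^{-\gamma_Mt}$. With this kernel in place of $G_t$, and $\gamma_M$ in place of $\gamma$, the proofs of Lemma 2.1, of (4.1) and of Theorem 4.1(ii) apply unchanged.

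Taking $L^2$-norms in (4.1), we get $\|e^{tL_M}f-\mathbb Ef\|=O(e^{-\gamma_Mt})$ for bounded local $f$. These functions are dense, so by the spectral theorem the gap is at least $\gamma_M$.

For $N\ge1$ the $\zeta_x$, $x\in M\mathbb Z$, have the bounded and invertible Gram matrix $\sigma^2r^{-|x-y|}$. On their closed span the semigroup is therefore similar to convolution with the above kernel on $\ell^2(M\mathbb Z)$. This convolution has spectral radius $e^{-\gamma_Mt}$, so the gap equals $\gamma_M$. ∎
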